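\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition} \newtheorem{definition}{Definition} \newtheorem{remark}{Remark}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent {\LARGE\bf
The Full Extent of Non-universality\\ of Generalized In\"on\"u--Wigner Contractions\\ for Simple Lie Algebras\par}

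{\vspace{6mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
We prove that, for simple Lie algebras, general contractions differ from generalized IW-contractions
exactly as the closure of the image of a polynomial map differs from the image.
Given a polynomial map~$F$ with integer coefficients and a complex or split real simple Lie algebra~$\g$ of large enough rank,
we construct an affine family of solvable Lie algebras~$\g_y$ with the following properties.
The algebra $\g_y$ is a contraction of~$\g$ if and only if $y$ lies in the closure of the image of~$F$,
and it is a generalized IW-contraction of~$\g$ if and only if $y$ lies in the image.
The rank needed is linear in the number of operations defining~$F$.
Consequently, the loci of contractions and of generalized IW-contractions in an affine family
can be any pair of sets that is not excluded for trivial reasons.
Recognizing generalized IW-contractions among the contractions of~$\mathrm{sl}(n)$
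is polynomial-time equivalent to solving arbitrary systems of polynomial equations.
We also show that generalized IW-contractions realize all contractions of a semisimple Lie algebra only in dimension three,
and that the parameter exponents they require grow exponentially with the rank.
}\par\vspace{3mm}}

\section{Introduction}

A contraction replaces a Lie algebra by the limit of its structure constants along a singular family of changes of basis.
The notion goes back to Segal~\cite{Segal} and to In\"on\"u and Wigner~\cite{IW}, and it received its present form from Saletan~\cite{Saletan}.
In many applications the initial algebra is semisimple.
Thus, the de Sitter algebras contract to the Poincar\'e algebra,
the Lorentz algebra contracts to the homogeneous Galilei algebra,
and $\mathrm{so}(3)$ contracts to the Euclidean and Heisenberg algebras.

Nearly all contractions used in practice multiply the vectors of a suitable basis by powers of the parameter.
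These are the \emph{generalized In\"on\"u--Wigner contractions} (\emph{generalized IW-contractions}) \cite{DM,Hegerfeldt},
known in algebra as one-parametric subgroup degenerations~\cite{GO}.
They were once believed to realize every contraction~\cite{WW}.
Burde's contractions to characteristically nilpotent algebras~\cite{Burde1999,Burde2005} are counterexamples,
because the contracted algebras have no gradings.
D.~Popovych and R.~Popovych~\cite{PP2010} then showed that exactly one contraction of complex four-dimensional Lie algebras
is a counterexample, although its contracted algebra has gradings,
and that exponents not exceeding three suffice for the other contractions in this dimension.
In dimension three no counterexample exists~\cite{NP}.
A further complication, the need for unbounded contraction matrices, appears in dimension five~\cite{Popovych2014}.
In all these examples the initial algebra is solvable.

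Two of the problems posed in~\cite{PP2010} concern the general theory.
One asks for the classes of Lie algebras, closed under contractions, in which generalized IW-contractions are universal.
The other asks for criteria for the existence of generalized IW-contractions that still work when the contracted algebra has gradings.
One might expect simple answers at least for semisimple initial algebras, which are rigid and completely classified.
We prove that for these algebras the situation is as complicated as it can be.

Throughout the paper $\F$ is $\mathbb R$ or~$\mathbb C$, and closures are taken in the Euclidean topology.
A \emph{split simple} algebra is a complex simple Lie algebra if $\F=\mathbb C$, and the split real form of one if $\F=\mathbb R$.
The length of a program computing a polynomial map is essentially its number of arithmetic operations;
see Section~\ref{SecPrograms}. Our main result is the following.

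\begin{theorem}\label{ThMain}
There is an absolute constant $c_0$ with the following property.
Let a polynomial map $F\colon\F^p\to\F^q$ with integer coefficients be computed by a program of length~$s$,
and let $\g$ be a split simple Lie algebra of rank $r\geqslant c_0s$.
Then there is a family of solvable Lie algebras $\g_y$, $y\in\F^q$, such that
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] $\g_y$ is a contraction of $\g$ if and only if $y\in\overline{F(\F^p)}$;
\item[\rm(ii)] $\g_y$ is a generalized IW-contraction of $\g$ if and only if $y\in F(\F^p)$.
\end{enumerate}
Up to skew-symmetry, $q$ of the structure constants of $\g_y$ are the coordinates of~$y$.
The others are integers that do not depend on~$y$ and can be computed in time polynomial in~$r$.
\end{theorem}

Call a subset of~$\F^q$ \emph{definable} if it is constructible ($\F=\mathbb C$) or semialgebraic ($\F=\mathbb R$).
In an affine family of Lie algebras, the contractions of~$\g$ form a closed definable set,
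and the generalized IW-contractions form a definable subset of it.
There are no other restrictions.

\begin{corollary}\label{CorSets}
Let $S\subseteq Z\subseteq\F^q$ be definable sets, with $Z$ closed.
For every split simple Lie algebra~$\g$ of sufficiently large rank there is an injective affine family of Lie algebras $\g_y$, $y\in\F^q$,
such that $\g_y$ is a contraction of~$\g$ exactly for $y\in Z$, and a generalized IW-contraction of~$\g$ exactly for $y\in S$.
\end{corollary}

The next assertion determines how hard the problem of criteria from~\cite{PP2010} is.

\begin{corollary}\label{CorComplexity}
Let a Lie algebra $\g_0$ of dimension $n^2-1$ be given by rational structure constants.
\begin{enumerate}\itemsep=0ex
\item[\rm(i)]
Deciding whether $\g_0$ is a generalized IW-contraction of $\mathrm{sl}(n,\F)$ is polynomial-time equivalent to
deciding whether a system of polynomial equations with integer coefficients has a solution over~$\F$.
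The problem remains as hard if $\g_0$ is known to be a contraction of $\mathrm{sl}(n,\F)$.
\item[\rm(ii)]
Deciding whether $\g_0$ is a contraction of $\mathrm{sl}(n,\F)$ is polynomial-time equivalent to
deciding whether $0\in\overline{F(\F^p)}$ for a polynomial map~$F$ given by a program.
It is also equivalent to deciding whether a contraction exists between two arbitrary given Lie algebras.
\end{enumerate}
Unless $\mathrm{NP}=\mathrm{coNP}$, neither problem has a complete system of obstructions verifiable in polynomial time.
\end{corollary}

Non-universality itself does not require large rank.

\begin{theorem}\label{ThSemisimple}
Let $\g\ne0$ be a real or complex semisimple Lie algebra.
All contractions of~$\g$ are realized by generalized IW-contractions if and only if $\dim\g=3$.
\end{theorem}

In particular, the Lorentz, de Sitter and conformal algebras have contractions that cannot be so realized.
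Finally, the bound on exponents found in~\cite{PP2010} has no polynomial counterpart in higher dimensions.

\begin{theorem}\label{ThExponents}
There is $c_1>0$ such that every split simple Lie algebra of sufficiently large rank~$r$ has a generalized IW-contraction
for which the sum of the components of any integer signature is at least~$2^{c_1r}$.
Moreover, the determinant of any matrix of Laurent series realizing this contraction vanishes to order at least~$2^{c_1r}$.
\end{theorem}

Theorem~\ref{ThMain} is a universality theorem in the sense of Mn\"ev~\cite{Mnev}.
Like his theorem and its scheme-theoretic version~\cite{LeeVakil}, it uses von Staudt's encoding of arithmetic by points and lines.
Hard problems were encoded by completions of matrices to rank three by Peeters~\cite{Peeters} and Shitov~\cite{Shitov}.
Containment in an orbit closure is decidable~\cite{Popov}, and Bl\"aser, Ikenmeyer, Lysikov, Pandey and Schreyer~\cite{BILPS}
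proved that it is NP-hard for tensors of order three.
Over~$\mathbb C$, the problem ``$0\in\overline{F(\F^p)}$'' is the \emph{approximate polynomial satisfiability} problem
of Guo, Saxena and Sinhababu~\cite{GSS}, recently placed in the counting hierarchy~\cite{AHPS,AGOS,BSTW}.
Exponential upper bounds for orders of approximation go back to Lehmkuhl and Lickteig~\cite{LL}.
These works do not treat contractions of simple Lie algebras, nor the comparison of an orbit closure with its part reached by one-parametric subgroups.

Section~\ref{SecBackground} contains the background, and Theorem~\ref{ThSemisimple} is proved in Section~\ref{SecSemisimple}.
In Section~\ref{SecPatterns} certain contractions of simple algebras are translated into a problem on matrices of low rank.
This is used in Section~\ref{SecPrograms} to prove Theorem~\ref{ThMain},
and the remaining assertions are derived in Section~\ref{SecConsequences}.
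The technique is reviewed in Section~\ref{SecDiscussion}, and open problems are listed in Section~\ref{SecConclusion}.

\section{Contractions, Laurent series and gradings}\label{SecBackground}

We identify a Lie algebra $\g=(V,\mu)$ with its bracket, and for $U\in\mathrm{GL}(V)$ we put $\mu_U(x,y)=U^{-1}\mu(Ux,Uy)$.

\begin{definition}
A Lie algebra $\g_0=(V,\mu_0)$ is a \emph{contraction} of $\g$ if $\mu_{U_\eps}\to\mu_0$ as $\eps\to+0$
for some continuous family $U_\eps\in\mathrm{GL}(V)$, $\eps\in(0,1]$.
It is a \emph{generalized IW-contraction} of~$\g$ if one can take
$U_\eps=A\diag(\eps^{\alpha_1},\dots,\eps^{\alpha_n})P$ with constant matrices $A$ and~$P$.
The tuple of exponents $(\alpha_1,\dots,\alpha_n)$ is then called the \emph{signature}.
\end{definition}

Both properties depend only on the isomorphism classes of $\g$ and~$\g_0$.
Let $\K=\F((\eps))$ be the field of formal Laurent series, $\cO=\F[[\eps]]$ and $\m=\eps\cO$.
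We write $\ord a$ for the order of $a\in\K$, put $|a|=2^{-\ord a}$, and write $a\sim b$ if $a/b\in1+\m$.
Two standard facts are needed.

\medskip\noindent
(A) \emph{The following are equivalent: $\g_0$ is a contraction of~$\g$; $\mu_0$ lies in the closure of the orbit of~$\mu$;
there is $U\in\mathrm{GL}(\K\otimes V)$ such that the structure constants of $\mu_U$ lie in~$\cO$ and are congruent modulo~$\m$ to those of~$\mu_0$.}
This follows from the curve selection lemma \cite[Section~2.5]{BCR} and truncation of series; cf.~\cite{GO}.
In particular, the contractions of~$\g$ form a closed set.

\medskip\noindent
(B) \emph{The signature can always be taken integer}~\cite{PP2009}.
Hence the matrix of a generalized IW-contraction can be written as $U=C\eps^\Gamma$,
where $C$ is constant and $\Gamma$ is a diagonalizable derivation of~$\g_0$ with integer eigenvalues.

\begin{lemma}\label{LemDegreeZero}
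Let $C\eps^\Gamma$ realize a contraction of $\g$ to a solvable algebra $\g_0$ with nilradical~$\n$.
Then each coset $x+\n$ contains an element $x'$ with $\Gamma x'=0$.
The operator $\ad_{\g_0}x'$ is a limit of operators similar to $\ad_\g Cx'$.
It therefore has the same characteristic polynomial, and is annihilated by each polynomial that annihilates $\ad_\g Cx'$.
\end{lemma}

\begin{proof}
Every derivation maps $\g_0$ into $\n$ \cite[Chapter~III, Theorem~7]{Jacobson}.
So the eigenvectors of~$\Gamma$ with nonzero eigenvalues lie in~$\n$, and we take for $x'$ the component of~$x$ in $\ker\Gamma$.
Since $U_\eps x'=Cx'$, we have $\mu_{U_\eps}(x',\cdot)=U_\eps^{-1}(\ad_\g Cx')U_\eps$.
\end{proof}

\section{Nonexistence of generalized IW-contractions\\ for semisimple algebras of rank at least two}\label{SecSemisimple}

For a matrix $B$ of order $n-1$, let $\mathfrak a(B)=\F x\ltimes\F^{n-1}$ be the Lie algebra in which $x$ acts by~$B$ on the Abelian ideal $\F^{n-1}$.
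If $B$ is not nilpotent, this ideal is the nilradical.
Let $\dim\g=n$ and $0\ne x_t\in\g$.
Keeping $x_t$ and multiplying a complement by~$\eps$ contracts $\g$ to $\mathfrak a(B_t)$,
where $B_t$ is any matrix of the operator $\ad x_t$ on $\g/\F x_t$.
If $B_t\to B$ as $t\to0$, then $\mathfrak a(B)$ is a contraction of~$\g$ by~(A).

\begin{proof}[Proof of Theorem~\ref{ThSemisimple}]
In dimension three all contractions are realized by generalized IW-con\-trac\-tions~\cite{NP}.
Let $\dim\g>3$, so that the rank~$r$ (of the complexification, if $\F=\mathbb R$) is at least two.

There are a Cartan subalgebra $\mathfrak h$ and a regular element $x_0\in\mathfrak h$ on which all simple roots take the same value.
For $\F=\mathbb C$ we take the element $\rho^\vee$ on which they all equal~1.
For $\F=\mathbb R$ we take a maximally compact Cartan subalgebra, stable under a Cartan involution~$\theta$,
and a $\theta$-stable system of positive roots \cite[Section~VI.8]{Knapp}.
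Then $\theta\rho^\vee=\rho^\vee$, so that $x_0=\mathrm i\rho^\vee$ belongs to~$\mathfrak h$.

Choose $x_1\in\mathfrak h$ on which all roots take distinct values.
Put $x_t=x_0+tx_1$ and $f_t(X)=\prod_\alpha(X-\alpha(x_t))\in\F[X]$, the product being over all roots.
For small $t\ne0$ the zeros of $f_t$ are simple and nonzero.
So we may take for $B_t$ the direct sum of the zero matrix of order $r-1$ and the companion matrix of~$f_t$.
Thus $\mathfrak a(B_0)$ is a contraction of~$\g$.
The matrix $B_0$ is not semisimple, since $f_0$ has a multiple zero.

Suppose that this contraction is realized by $C\eps^\Gamma$, and apply Lemma~\ref{LemDegreeZero} to the generator~$x$ of $\mathfrak a(B_0)$.
The operator $\ad x'$ acts on the Abelian ideal by~$B_0$, and its characteristic polynomial is $X^rf_0(X)$, where $f_0(0)\ne0$.
Hence $Cx'$ is a regular element of~$\g$, and so it is semisimple.
A square-free polynomial then annihilates $\ad Cx'$, and therefore~$B_0$. This is a contradiction.
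\end{proof}

For $\mathrm{so}(3,1)$ and $\mathrm{so}(4)$ the proof gives the example with $f_0=(X^2+1)^2$.
The same mechanism restricts the classes asked for in~\cite{PP2010}.

\begin{proposition}\label{PropClasses}
Let a class of complex Lie algebras be closed under contractions, and let generalized IW-contractions realize all contractions within it.
Then the roots of any algebra of the class with respect to a Cartan subalgebra are pairwise proportional.
\end{proposition}

\begin{proof}
Suppose that $\g$ has linearly independent roots $\alpha$ and $\beta$ with respect to~$\mathfrak h$, and let $W$ be the sum of the root spaces.
Multiplying $W$ by $\eps$ gives the algebra $\mathfrak h\ltimes W$ with Abelian~$W$.
Let $\mathfrak h_0\supseteq[\mathfrak h,\mathfrak h]$ be the common kernel of the roots, and let $\mathfrak t$ be a complement to it in~$\mathfrak h$.
Choose bases $(b_m)$ of~$\mathfrak h_0$ and $(w_m)$ of~$W$ in which $\ad\mathfrak h$ is lower triangular.
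Give $\mathfrak t$, $b_m$ and $w_m$ the exponents $0$, $-3^m$ and $-\nu m$, where $\nu>3^{\dim\mathfrak h}$.
In the limit only the diagonal part of the action of $\mathfrak t$ on~$W$ survives.
In the resulting algebra~$\mathfrak b$, no operator $\ad z$ has a nontrivial Jordan block with a nonzero eigenvalue.

Take a line $x_t$ in $\mathfrak t$ with $\alpha(x_t)=1+t$ and $\beta(x_t)=1$.
For $t\ne0$ we may take for $B_t$ the direct sum of $\bigl(\begin{smallmatrix}1+t&1\\0&1\end{smallmatrix}\bigr)$ and a diagonal matrix.
So $\mathfrak b$ contracts to $\mathfrak a(B_0)$, where $B_0$ has a nontrivial Jordan block with eigenvalue~1.
By Lemma~\ref{LemDegreeZero}, this is not a generalized IW-contraction.
\end{proof}

For the direct sum of two non-Abelian two-dimensional algebras, this argument recovers the counterexample of~\cite{PP2010}.

\section{Contractions of simple algebras defined by patterns}\label{SecPatterns}

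\begin{definition}
A \emph{pattern} $\cP$ consists of disjoint finite sets $I$, $J$, $H$, an element $o\in H$ and, for each $k\in H$,
a matrix $(a^k_{ij})$ over~$\F$ indexed by a nonempty rectangle $I_k\times J_k\subseteq I\times J$.
These matrices are called \emph{blocks}, and the \emph{size} of $\cP$ is $|I|+|J|+|H|+2$.
Put $d_o=3$ and $d_k=1$ for $k\ne o$.
A \emph{solution} of~$\cP$ consists of nonzero elements $\zeta_{ij}\in\K$, $(i,j)\in I\times J$, and vectors $u_{ik},v_{kj}\in\K^{d_k}$ such that
\begin{equation}\label{EqSolution}
\zeta_{ij}^{-1}\,u_{ik}\cdot v_{kj}\in a^k_{ij}+\m\qquad\mbox{for all}\quad k\in H,\quad (i,j)\in I_k\times J_k.
\end{equation}
The solution is \emph{monomial} if each $\zeta_{ij}$, $u_{ik}$ and $v_{kj}$ is a power of $\eps$ times a constant scalar or vector.
\end{definition}

Let $\g$ be split simple of classical type, with rank $r$ not less than the size of~$\cP$.
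In the usual coordinates $\delta_1,\delta_2,\dots$ each root has at most two nonzero coordinates.
The vectors $\delta_a-\delta_b$, $a\ne b$, $a,b\leqslant r$, are roots, with root vectors $E_{ab}$ that commute like matrix units.
We identify $I\cup J\cup H\setminus\{o\}$ with a subset of $\{4,\dots,r\}$, reserve the indices $1,2,3$ for~$o$,
and put $E_{ao}=E_{a1}$ and $E_{oa}=E_{1a}$.

Let $\mathfrak t$ be the common kernel of the roots $\delta_1-\delta_2$ and $\delta_2-\delta_3$ in the Cartan subalgebra.
The weights of $\mathfrak t$ in~$\g$ generate a lattice~$\Lambda$ of rank $r-2=\dim\mathfrak t$.
They are obtained from the roots by replacing the first three coordinates with their sum, which we regard as the coefficient of~$\delta_o$.
Consequently:
\begin{itemize}\itemsep=0ex
\item the zero weight space is $\mathfrak t\oplus\mathrm{sl}(3,\F)$, of dimension $r+6$;
\item for distinct $a,b\in I\cup J\cup H$, the weight $\delta_a-\delta_b$ has multiplicity~3 if $o\in\{a,b\}$, and 1 otherwise;
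\item no weight has more than two nonzero coordinates.
\end{itemize}

Let $\n$ be the span of all root vectors and of the two simple coroots of $\mathrm{sl}(3,\F)$. We use these vectors as a basis of~$\n$.
Define a new Lie algebra $\g(\cP)=\mathfrak t\ltimes\n$ on the space of~$\g$ as follows.
The brackets with $\mathfrak t$ are the same as in~$\g$, and the only nonzero brackets in $\n$ are
\begin{equation}\label{EqBrackets}
[E_{ik},E_{kj}]=a^k_{ij}E_{ij},\qquad k\in H,\quad (i,j)\in I_k\times J_k.
\end{equation}
The Jacobi identity holds because the $E_{ij}$ are central in~$\n$ and \eqref{EqBrackets} respects weights.
The algebra $\g(\cP)$ is solvable with nilradical~$\n$, and the zero weight part of $\n$ is central in~$\g(\cP)$.

\begin{proposition}\label{PropPatterns}
If $\g(\cP)$ is a contraction of $\g$, then $\cP$ has a solution.
The algebra $\g(\cP)$ is a generalized IW-contraction of $\g$ if and only if $\cP$ has a monomial solution.
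\end{proposition}

\begin{proof}
\emph{Step 1: from a monomial solution to a contraction.}
We may assume that all vectors in the solution are nonzero,
since a zero vector can be replaced with a high power of $\eps$ times a nonzero one.
Denote the constant factors by bars.
Let $m$ bound the absolute values of the orders of all $\zeta_{ij}$, $u_{ik}$ and $v_{kj}$, and take an integer $\nu>3m$.
Consider the following weight vectors of~$\g$ and exponents:
\[
X_{ik}=\bar u_{ik}E_{ik}\colon\ 2\nu+\ord u_{ik},\qquad
Y_{kj}=\bar v_{kj}E_{kj}\colon\ 2\nu+\ord v_{kj},\qquad
Z_{ij}=\bar\zeta_{ij}E_{ij}\colon\ 4\nu+\ord\zeta_{ij}.
\]
For $k=o$ this means $X_{io}=\sum_{c=1}^3\bar u_{io}^cE_{ic}$ and $Y_{oj}=\sum_{c=1}^3\bar v_{oj}^cE_{cj}$.
Complete these vectors to a basis of the space~$\n$ with weight vectors of exponent~$3\nu$, and give $\mathfrak t$ the exponent~0.
Now multiply each basis vector by the corresponding power of~$\eps$.

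The brackets with $\mathfrak t$ do not change.
For two basis vectors from~$\n$, the sum of their exponents exceeds the exponent of any third basis vector,
unless the first two are of type $X$ or~$Y$ and the third is of type~$Z$.
Comparing weights, we see that the only such brackets are $[X_{ik},Y_{kj}]=(\bar u_{ik}\cdot\bar v_{kj})E_{ij}$.
After rescaling, their structure constants are the left-hand sides of~\eqref{EqSolution}.
So the limit exists and is isomorphic to~$\g(\cP)$.

\medskip\noindent
\emph{Step 2: lifting the grading.}
Conversely, let $U$ be a matrix over $\K$ that realizes $\g\to\g(\cP)$ as in~(A).
Then $\mathfrak l=(\cO\otimes V,\mu_U)$ is a Lie algebra over~$\cO$ with $\mathfrak l/\eps\mathfrak l=\g(\cP)$,
and $U$ is an isomorphism from $\K\mathfrak l$ onto $\K\otimes\g$.
Choose $h\in\mathfrak t$ such that $\lambda\mapsto\lambda(h)$ is injective on~$\Lambda$.
Hensel's lemma, applied to the characteristic polynomial of $\ad h$ on~$\mathfrak l$, gives a decomposition $\mathfrak l=\bigoplus_\lambda\mathfrak l_\lambda$.
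Here $\mathfrak l_\lambda$ reduces to the weight space $\g(\cP)_\lambda$, and the eigenvalues of $\ad h$ on $\mathfrak l_\lambda$ reduce to~$\lambda(h)$.
Since $\ad h$ is a derivation, $[\mathfrak l_\lambda,\mathfrak l_{\lambda'}]\subseteq\mathfrak l_{\lambda+\lambda'}$.
Thus the spaces $G_\lambda=\K\mathfrak l_\lambda$ form a $\Lambda$-grading of the simple algebra $\K\mathfrak l$,
with the same dimensions as the weight spaces of~$\g$.
We abbreviate the subscript $\delta_a-\delta_b$ to~$ab$.

We claim that \emph{if $\lambda$, $\lambda'$ and $\lambda+\lambda'$ are weights of multiplicity one, then $[G_\lambda,G_{\lambda'}]=G_{\lambda+\lambda'}$}
(cf.~\cite{Kostant}).
Extend the scalars to an algebraic closure of~$\K$.
All derivations are inner, so the grading is the weight decomposition for a toral subalgebra~$\mathfrak t'$ of dimension $r-2$.
Its centralizer $G_0$ is reductive of rank~$r$ and dimension $r+6$.
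Hence $G_0$ has six roots with respect to a Cartan subalgebra $\mathfrak c\supset\mathfrak t'$.
They vanish on~$\mathfrak t'$, so they span at most a plane and form a system of type~$A_2$.
Therefore $\mathfrak c=\mathfrak t'\oplus\mathfrak c'$ with $\mathfrak c'\subset[G_0,G_0]$.
A one-dimensional space $G_\lambda$ is a $G_0$-module.
It is thus the root space for the root that equals $\lambda$ on~$\mathfrak t'$ and 0 on~$\mathfrak c'$.
This root depends additively on~$\lambda$, and the claim follows.

\medskip\noindent
\emph{Step 3: extracting a solution.}
Let $x_{ik}\in\mathfrak l_{ik}$, $y_{kj}\in\mathfrak l_{kj}$ and $z_{ij}\in\mathfrak l_{ij}$ be the projections of the constant vectors
$E_{ik}$, $E_{kj}$ and $E_{ij}$ to these components.
They are congruent to these vectors modulo~$\eps\mathfrak l$. Hence $\mathfrak l_{ij}=\cO z_{ij}$, and by \eqref{EqBrackets}
\begin{equation}\label{EqLifted}
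[x_{ik},y_{kj}]\in(a^k_{ij}+\m)z_{ij}.
\end{equation}
Fix $i_*\in I$ and $j_*\in J$.
For $i\ne i_*$ let $\Phi_i=\ad f_i$, where $0\ne f_i\in G_{i_*i}$.
For $j\ne j_*$ let $\Psi_j=\ad f_j$, where $0\ne f_j\in G_{jj_*}$.
Let $\Phi_{i_*}$ and $\Psi_{j_*}$ be the identity, and fix an isomorphism $\varphi\colon G_{i_*j_*}\to\K$.
By the claim,
\[
\zeta_{ij}:=\varphi(\Phi_i\Psi_jz_{ij})\ne0.
\]
No weight has four nonzero coordinates.
Hence $f_j$ commutes with $x_{ik}$, and $f_i$ commutes with $f_j$ and with $G_{kj_*}$. It follows that
\[
\Phi_i\Psi_j[x_{ik},y_{kj}]=[\Phi_ix_{ik},\Psi_jy_{kj}],\qquad \Phi_ix_{ik}\in G_{i_*k},\quad \Psi_jy_{kj}\in G_{kj_*}.
\]
Choose a basis $(b_c)$ of the $d_k$-dimensional space $G_{i_*k}$.
Let $u_{ik}$ be the coordinate vector of $\Phi_ix_{ik}$, and let $v_{kj}$ have the coordinates $\varphi([b_c,\Psi_jy_{kj}])$.
Applying $\varphi\Phi_i\Psi_j$ to \eqref{EqLifted} gives~\eqref{EqSolution}.

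\medskip\noindent
\emph{Step 4: the case $U=C\eps^\Gamma$.}
By Lemma~\ref{LemDegreeZero}, $\Gamma$ annihilates an element $h+c+w$, where $c\in\n$ has weight zero and $w$ is a sum of vectors of nonzero weights.
Choose $a$ in the span of such vectors with $[h,a]=w$.
The automorphism $\exp\ad a$ takes our element to $h+c+\frac12[a,w]$.
The last term is a combination of the~$E_{ij}$, and a second automorphism of the same kind removes it.
Composing $U$ with an automorphism of~$\g(\cP)$, we may therefore assume that $\Gamma(h+c)=0$.
As $c$ is central in $\g(\cP)$, we can use $h+c$ instead of~$h$ in Step~2.

Now $\Gamma$ commutes with $\ad h$ on $\g(\cP)$ and preserves the weight spaces.
So $E_{ij}$, and also $E_{ik}$ and $E_{kj}$ for $k\ne o$, are eigenvectors of~$\Gamma$.
In the weight space of~$E_{io}$, the vectors commuting with $\n$ form a $\Gamma$-stable subspace that contains $E_{i2}$ and $E_{i3}$.
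Adding a vector of this subspace, we can make $E_{io}$ an eigenvector or zero without changing~\eqref{EqBrackets}.
We treat $E_{oj}$ in the same way.

The element $U(h+c)=C(h+c)$ belongs to~$\g$.
Hence $U$ transforms the projections to the $G_\lambda$ into the spectral projections of the constant operator $\ad_\g C(h+c)$.
Therefore each of $Ux_{ik}$, $Uy_{kj}$ and $Uz_{ij}$ is a power of~$\eps$ times a vector of~$\g$.
We can also choose $Uf_i$, $Uf_j$, $Ub_c$ and $\varphi U^{-1}$ to be defined over~$\F$.
Step~3 then yields a monomial solution.
\end{proof}

\section{Patterns associated with polynomial maps}\label{SecPrograms}

A \emph{program of length $s$} is a sequence $z_1,\dots,z_s$ in which $z_1,\dots,z_p$ are the inputs
and each later member is defined by a rule $z_t=b\pm ac$ with $a,b,c\in\{0,1,z_1,\dots,z_{t-1}\}$.
It \emph{computes} $F$ if the components of $F$ are the values of $q$ distinct members, called outputs.
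Every polynomial map with integer coefficients is computed by a program.
We write each rule as a \emph{relation} $d=ac+b$, in which $z_t$ is either $d$ or~$b$.
Fix an integer $l$ with $N:=2^l\geqslant s+4$, and a point $y\in\F^q$.

\medskip\noindent
{\bf The main block.}
Regard $z_1,\dots,z_s$ as independent variables, and put $\Sigma=\{0,1,z_1,\dots,z_s\}$.
The rows and columns of the block~$o$ are vectors of the following forms:
\[
\begin{array}{llll}
\mbox{rows:}&P(c,d)=(c,d,1),\quad&Q(a)=(1,a,0),\quad&Q_\infty=(0,1,0);\\[.5ex]
\mbox{columns:}\quad&L(a,b)=(a,-1,b),\quad&M(c)=(1,0,-c),\quad&L_\infty=(0,0,1).
\end{array}
\]
We include $Q_\infty$ and $L_\infty$.
For each $c\in\Sigma$ we include $P(c,c)$, $P(0,c)$, $P(1,c)$, $Q(c)$, $L(0,c)$, $L(c,0)$ and $M(c)$.
For each relation $d=ac+b$ we include $P(c,d)$ and $L(a,b)$.
The dot product of the last two vectors is $ac+b-d$, and we call their position the position of the relation.
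Each position $(i,j)$ receives an entry $a^o_{ij}$ and an integer \emph{label} $e_{ij}$:
\begin{itemize}\itemsep=0ex
\item if the dot product is the zero polynomial, or $(i,j)$ is the position of a relation, then $a^o_{ij}=0$ and $e_{ij}=-N$;
in this case we write $i\perp j$;
\item if the dot product is the constant $\pm1$, then $a^o_{ij}$ is this constant and $e_{ij}=0$;
\item if $(i,j)=(P(z,z),M(0))$, where $z$ is the $m$th output, then $a^o_{ij}=y_m$ and $e_{ij}=0$;
\item otherwise $a^o_{ij}=0$ and $e_{ij}=1$.
\end{itemize}

\noindent
{\bf The auxiliary blocks.}
Their purpose is to make $\zeta_{ij}$ behave like $\tau^{-e_{ij}}$ for a single element $\tau\in\m$.
Put $\mathcal E=\{1,0,-1,-2,-4,\dots,-2^l\}$.
For each of the pairs $(e,e')=(1,-1)$ and $(e,e')=(-2^t,-2^t)$, $0\leqslant t<l$,
add two new rows and two new columns, and label their four common positions by
\begin{equation}\label{EqSquare}
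\begin{pmatrix}e&0\\e+e'&e'\end{pmatrix}.
\end{equation}
Let $I'$ be the set of all rows introduced so far.
Add one more row~$*$, and a column $[e]$ for each $e\in\mathcal E$. This completes the sets $I$ and~$J$.
The auxiliary blocks occupy the following rectangles:
\begin{enumerate}\itemsep=0ex
\item[(R1)] $I'\times\{[e]\colon e\in\mathcal E\}$;
\item[(R2)] $\{*,i\}\times(\{[e]\}\cup\{j\colon e_{ij}=e\})$, for each $i\in I'$ and each label $e$ that occurs in the row~$i$;
\item[(R3)] each of the squares~\eqref{EqSquare};
\item[(R4)] $\{*,i_1\}\times\{[0],[1]\}$, for one fixed $i_1\in I'$.
\end{enumerate}
All their entries are equal to~1, except that the entry of (R4) in the position $(i_1,[1])$ is~0.
Denote the resulting pattern by~$\cP_y$.
At most three labels occur in each row, so the size of $\cP_y$ is $O(s+l)$.

\begin{lemma}\label{LemComplete}
If $y\in F(\F^p)$, then $\cP_y$ has a monomial solution.
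\end{lemma}

\begin{proof}
Let $y=F(x)$.
Take for $u_{io}$ and $v_{oj}$ the row and column vectors evaluated at the values of the program on~$x$.
Put $\zeta_{ij}=\eps^{-e_{ij}}$ in the labelled positions, $\zeta_{i[e]}=\eps^{-e}$ for $i\in I'$, and $\zeta_{ij}=1$ elsewhere.
Condition~\eqref{EqSolution} holds for the main block, since the dot products vanish whenever $i\perp j$.
On each of the rectangles (R1)--(R3), the matrix $(\zeta_{ij})$ is the product of a column and a row of powers of~$\eps$.
For (R4) we take all $u_{ik}$ and $v_{kj}$ equal to~1.
\end{proof}

\begin{lemma}\label{LemScales}
For any solution of $\cP_y$ there are nonzero $\rho_i,\sigma_j\in\K$ and a nonzero $\tau\in\m$ such that
$\zeta_{ij}\sim\rho_i\sigma_j\tau^{-e_{ij}}$ in all labelled positions, and
$\zeta_{i[e]}/\zeta_{*[e]}\sim\rho_i\tau^{-e}$ for all $i\in I'$ and $e\in\mathcal E$.
\end{lemma}

\begin{proof}
On an auxiliary block whose entries all equal 1 we have $\zeta_{ij}\sim u_{ik}v_{kj}$.
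Put $\sigma_j=\zeta_{*j}$.
By (R1), $\zeta_{i[e]}/\sigma_{[e]}\sim\rho_i\chi_e$ for some nonzero $\rho_i$ and $\chi_e$, and we can normalize $\chi_0=1$.
By (R2), $\zeta_{ij}/\sigma_j\sim\rho_i\chi_e$ whenever $e_{ij}=e$.
By (R3), $\chi_{e+e'}\sim\chi_e\chi_{e'}$ for each of the chosen pairs.
Hence $\chi_e\sim\tau^{-e}$ for all $e\in\mathcal E$, where $\tau=1/\chi_1$.
For the block (R4), the three entries equal to 1 give $u_{i_1k}v_{k[1]}\sim\rho_{i_1}\sigma_{[1]}$.
The entry 0 then says that $1/\chi_1\in\m$.
\end{proof}

\begin{lemma}\label{LemSound}
If $\cP_y$ has a solution, then $F(x)\in y+\m^{\oplus q}$ for some $x\in\K^p$.
If the solution is monomial, then $y\in F(\F^p)$.
\end{lemma}

\begin{proof}
Put $u_i=u_{io}/\rho_i$, $v_j=v_{oj}/\sigma_j$ and $w=|\tau|^{-1}>1$. By \eqref{EqSolution} and Lemma~\ref{LemScales},
\begin{equation}\label{EqBounds}
|u_i\cdot v_j|\leqslant w\ \ \mbox{always},\qquad
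|u_i\cdot v_j|\leqslant w^{-N}\ \ \mbox{if}\ \ i\perp j,\qquad
u_i\cdot v_j\in a^o_{ij}+\m\ \ \mbox{if}\ \ e_{ij}=0.
\end{equation}
These conditions persist if we multiply the vectors by elements of $1+\m$, or change the coordinates in $\K^3$ and its dual.
We write $a\equiv_tb$ if $|a-b|\leqslant w^{t-N}$.

\medskip\noindent
\emph{Normalization.}
The products of the rows $Q(0)$, $Q_\infty$, $P(0,0)$ with the columns $M(0)$, $L(0,0)$, $L_\infty$
form a matrix congruent to $\diag(1,-1,1)$ modulo~$\m$.
So the vectors of these three columns form a basis.
We rescale them so that their products with the vector of $P(1,1)$ are exactly $1$, $-1$, $1$,
and choose the coordinates in which they are $(1,0,0)$, $(0,-1,0)$, $(0,0,1)$.
The vector of $P(1,1)$ becomes $(1,1,1)$.

Up to sign, the coordinates of each $u_i$ are its products with these three columns. So they are at most $w$ in absolute value.
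The third coordinate for $P(c,d)$, the first for $Q(a)$ and the second for $Q_\infty$ lie in $1+\m$, and we rescale them to~1.
The vectors of $Q(0)$, $Q_\infty$ and $P(0,0)$ now differ from the standard basis vectors by at most~$w^{-N}$.
Hence the coordinates of each $v_j$ are at most $w$ in absolute value,
and they differ from its products with these three rows by at most~$w^{1-N}$.
After rescaling the columns, the vectors take the forms
\[
P(c,d)\colon(\xi,\eta,1),\qquad Q(a)\colon(1,\theta,\omega),\qquad
L(a,b)\colon(\alpha,-1,\beta),\qquad M(c)\colon(1,\omega',-\hat c),
\]
where $\omega\equiv_00$ and $\omega'\equiv_10$.
This defines an element $\hat c\in\K$ for each $c\in\Sigma$, with $|\hat c|\leqslant w$ and $\hat0=0$.

\medskip\noindent
\emph{Reading off the relations.}
In each item, Greek letters denote the coordinates of the vectors named there.
The condition $P\perp L$ gives $\xi\alpha-\eta+\beta\equiv_00$.
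\begin{enumerate}\itemsep=0ex
\item
From $P(c,d)\perp M(c)$ we get $\xi\equiv_2\hat c$, and even $\xi\equiv_00$ if $c=0$. For $P(1,1)$ this gives $\hat1\equiv_21$.
\item
From $P(0,0),P(1,1)\perp L(1,0)$ we get $\beta\equiv_10$ and $\alpha\equiv_11$ for $L(1,0)$.
Then $P(d,d)\perp L(1,0)$ gives $\eta\equiv_2\xi\equiv_2\hat d$ for $P(d,d)$.
\item
From $Q(0)\perp L(0,d)$ we get $\alpha\equiv_10$ for $L(0,d)$.
Then $P(c,d)\perp L(0,d)$ gives $\eta\equiv_2\beta$.
Comparing with the case $c=d$, we obtain $\eta\equiv_2\hat d$ for every $P(c,d)$.
\item
From $P(0,b)\perp L(a,b)$ we get $\beta\equiv_1\eta\equiv_2\hat b$ for every $L(a,b)$.
\item
From $P(1,a)\perp L(a,0)$ we get $\alpha\equiv_3\hat a$ for $L(a,0)$.
Next, $Q(a)\perp L(a,b)$ gives $\alpha\equiv_1\theta$ for every~$b$.
Comparing with the case $b=0$, we obtain $\alpha\equiv_3\hat a$ for every $L(a,b)$.
\item
For a relation $d=ac+b$ we have $P(c,d)\perp L(a,b)$, whence $\hat d\equiv_4\hat a\hat c+\hat b$.
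This remains true if $\hat1$ is replaced with~1.
\end{enumerate}

Put $x=(\hat z_1,\dots,\hat z_p)$, and let $z_t(x)$ be the exact values of the program on~$x$.
We show by induction that $\hat z_t\equiv_{t+3}z_t(x)$.
The errors for the earlier members are less than~1, because $N\geqslant s+4$.
So their exact values are at most $w$ in absolute value, and one more rule multiplies the error by at most~$w$.
Together with item~6 this proves the induction step. In particular, $\hat z_t-z_t(x)\in\m$ for all~$t$.

If $z$ is the $m$th output, the coordinate $\xi$ of $P(z,z)$ is its product with $M(0)$, and it lies in $y_m+\m$ by~\eqref{EqBounds}.
Since $\xi\equiv_2\hat z$, we conclude that $F(x)\in y+\m^{\oplus q}$.

Finally, the normalized vectors depend only on the lines $\K u_{io}$ and $\K v_{oj}$.
For a monomial solution these lines are defined over~$\F$.
Then $x\in\F^p$, and so $F(x)=y$.
\end{proof}

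\begin{proof}[Proof of Theorem~\ref{ThMain}]
Take the least admissible~$l$.
Choose $c_0\geqslant9$ such that the size of $\cP_y$ is always at most $c_0s$. Then $\g$ is of classical type.
Put $\g_y=\g(\cP_y)$, with a basis of $\mathfrak t$ taken from the coroot lattice.
The assertions about the structure constants are clear from the construction.
Assertion~(ii) follows from Proposition~\ref{PropPatterns} and Lemmas~\ref{LemComplete} and~\ref{LemSound}.

The contractions of $\g$ form a closed set and $\g_y$ depends continuously on~$y$.
So (ii) implies that $\g_y$ is a contraction of~$\g$ for all $y\in\overline{F(\F^p)}$.
Conversely, if $\g_y$ is a contraction of~$\g$, then Proposition~\ref{PropPatterns} and Lemma~\ref{LemSound}
give $x\in\K^p$ with $F(x)\in y+\m^{\oplus q}$.
Truncating $x$ at a sufficiently high order, we obtain a curve with $F(x(\eps))\to y$.
\end{proof}

\begin{remark}\label{RemRealForms}
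Compact simple algebras, $\mathrm{so}(n,n')$ and $\mathrm{su}(n,n')$ of large rank are covered as well,
with $F$ regarded as a map $\mathbb C^p\to\mathbb C^q$.
For these real forms, the conjugation $\sigma$ of the complexification can be assumed to preserve the Cartan subalgebra
and to satisfy $\sigma E_{ab}=-E_{ba}$ for all the indices used.
Add to \eqref{EqBrackets} the images of these brackets under~$\sigma$, and let $\g_y$ be the real algebra of $\sigma$-fixed points.
In Step~1 of the proof of Proposition~\ref{PropPatterns}, treat $\sigma X_{ik}$, $\sigma Y_{kj}$ and $\sigma Z_{ij}$ in the same way as $X_{ik}$, $Y_{kj}$ and $Z_{ij}$.
Comparing weights shows that no further brackets survive, and the contraction matrix can be chosen to commute with~$\sigma$.
Conversely, a real contraction can be complexified, and the added brackets do not affect Steps 2--4.
Hence (i) and (ii) hold with $F(\mathbb C^p)$ in place of $F(\F^p)$.
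\end{remark}

\section{Loci of contractions, criteria and exponents}\label{SecConsequences}

\begin{proof}[Proof of Corollary~\ref{CorSets}]
Every definable set is a projection of an algebraic set.
So $S=\{y\mid\exists x\colon G(x,y)=0\}$ for some polynomial map~$G$.
We can also write $Z=\{y\mid\exists x'\colon G'(x',y)=0\}$ in such a way that $x'$ is bounded
whenever $y$, $G'(x',y)$ and the coefficients of $G'$ are bounded.
For $\F=\mathbb C$ the set $Z$ is algebraic, and no $x'$ is needed.
For $\F=\mathbb R$ we have $Z=\bigcup_a\bigcap_b\{f_{ab}\geqslant0\}$ with finitely many polynomials $f_{ab}$ \cite[Theorem~2.7.2]{BCR}.
We then let $G'$ consist of the polynomials $(x'_{ab})^4-f_{ab}^2$ and $\prod_a\sum_b(f_{ab}-(x'_{ab})^2)^2$.

Regard the coefficients of $G$ and of the polynomials defining $Z$ as further variables~$\vartheta$, with actual value~$\vartheta_0$.
The map
\[
F(\vartheta,y,x,x',u,v)=\bigl(\vartheta,\ y,\ G'(x',y),\ uG(x,y),\ uv-1\bigr)
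\]
has integer coefficients.
The point $(\vartheta_0,y,0,0,0)$ lies in its image if and only if $y\in S$.
If $y\in Z$, this point lies in the closure of the image, as we see by letting $u\to0$ with $v=1/u$.
The converse follows from the boundedness of~$x'$.
It remains to restrict the family of Theorem~\ref{ThMain} to these points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorComplexity}]
(i) Given a system $G(x)=0$, apply Theorem~\ref{ThMain} to the map $F(x,u,v)=(uG(x),uv-1)$ and the point $y=0$.
The resulting algebra is always a contraction of $\mathrm{sl}(n,\F)$.
It is a generalized IW-contraction if and only if the system has a solution.

Conversely, the effect of a signature depends only on the signs of the numbers $\alpha_i+\alpha_j-\alpha_k$.
By Cramer's rule, each possible collection of signs is realized by integers of polynomial bit length.
We encode the bits by unknowns that take the values 0 and~1.
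The remaining conditions are polynomial equations in the entries of $A$, $P$ and their inverses.

(ii) Theorem~\ref{ThMain} reduces the problem ``$0\in\overline{F(\F^p)}$'' to the contraction problem for $\mathrm{sl}(n,\F)$,
which is a special case of the contraction problem for arbitrary pairs $(\mu,\mu_0)$.
The orbit of $\mu$ is stable under nonzero scalars.
So its closure is the closure of the image of the polynomial map $(U,t)\mapsto t\,\mathrm{adj}(U)\,\mu(U\cdot,U\cdot)$.
The adjugate matrix is computed by a program of polynomial length~\cite{Berkowitz}.
Subtracting $\mu_0$ and clearing denominators, we return to the first problem.

If the equations $x_i^2=x_i$ are included for all unknowns, approximate solvability is equivalent to exact solvability.
Hence both problems are NP-hard (cf.~\cite{GSS}).
A complete system of obstructions verifiable in polynomial time would put the complement of an NP-hard problem in NP.
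\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThExponents}]
Take the identity map $F\colon\F\to\F$, the point $y=0$, and the largest $l$ for which the size of $\cP_0$ does not exceed~$r$.
Then $N=2^l\geqslant2^{c_1r}$ for a suitable $c_1>0$ and all large~$r$.
By Lemma~\ref{LemComplete} and Proposition~\ref{PropPatterns}, $\g(\cP_0)$ is a generalized IW-contraction of~$\g$.

Let $U$ be any matrix over $\K$ that realizes this contraction. We use the notation of the proof of Proposition~\ref{PropPatterns}, with $i_*=*$.
Fix $i\in I'$, let $f_i$ be a generator of $\mathfrak l_{*i}$, and let $f'$ be a generator of~$\mathfrak l_{i*}$.
Write $[f_i,z_{ij}]=\gamma_jz_{*j}$, where $\gamma_j\in\cO$.
Since $\Phi_i$ and $\Psi_j$ commute, $\gamma_j=\zeta_{ij}/\zeta_{*j}$.
Lemma~\ref{LemScales} gives $\gamma_{[-N]}\sim\tau^N\gamma_{[0]}$.
So for $j=[-N]$ we have $\ord\gamma_j\geqslant N$, and thus $[f',[f_i,z_{ij}]]\in\eps^N\cO z_{ij}$.

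By Step~2, the elements $f_i$, $f'$ and $z_{ij}$ are root vectors. The first two have opposite roots, and $[f_i,z_{ij}]\ne0$.
The standard formula for root strings shows that $[f',[f_i,z_{ij}]]$ is a nonzero rational multiple of $\kappa(f_i,f')z_{ij}$,
where $\kappa$ is the Killing form.
Hence $\ord\kappa(f_i,f')\geqslant N$.
The form $\kappa$ takes values in $\cO$ on~$\mathfrak l$, and it pairs $\mathfrak l_\lambda$ only with $\mathfrak l_{-\lambda}$.
Therefore its discriminant on $\mathfrak l$ is divisible by $\kappa(f_i,f')^2$.
This discriminant is a unit times $(\det U)^2$, and so $\ord\det U\geqslant N$.
For a generalized IW-contraction, $\ord\det U$ is the sum of the components of the signature.
\end{proof}

\section{Discussion of the technique}\label{SecDiscussion}

The proof of Theorem~\ref{ThMain} rests on a few devices that can be used separately.

\begin{enumerate}\itemsep=0ex
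\item
The contracted algebra retains a torus of dimension $r-2$.
Its weight decomposition lifts to every realization of the contraction.
This gives control over all contraction matrices without listing the gradings of the contracted algebra.
\item
The exponents $2\nu$, $3\nu$ and $4\nu$ remove all brackets except those prescribed by the pattern.
As a result, the rest of the simple algebra imposes no conditions.
\item
The three-dimensional weight spaces carry a configuration of points and lines over~$\K$ that is not visible in the limit.
For a generalized IW-contraction this configuration is constant. For a general contraction it may move.
\item
Equations that hold only in the limit do not suffice, since small errors are multiplied by unbounded unknowns.
The auxiliary blocks remove this difficulty.
They force the errors to be smaller than a high negative power of the size of all unknowns.
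They involve only the scales $\zeta_{ij}$, so they do not obstruct generalized IW-contractions.
\end{enumerate}

\section{Conclusion}\label{SecConclusion}

The failure of universality found in~\cite{Burde1999,PP2010} is not confined to special solvable algebras.
It occurs for every semisimple Lie algebra of dimension greater than three, and for simple algebras of large rank it takes every possible form.
A complete criterion for the existence of generalized IW-contractions would be a criterion for the solvability of arbitrary polynomial systems,
even when the initial algebra is $\mathrm{sl}(n)$ and the contraction is known to exist.
Practical criteria, such as Lemma~\ref{LemDegreeZero}, should therefore be sought for restricted classes of algebras.

Several problems remain open.
Our construction needs large rank, and we have made no attempt to optimize the constant~$c_0$.
It would be useful to describe all contractions of the Lorentz and de Sitter algebras that are not generalized IW-contractions.

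Proposition~\ref{PropClasses} reduces the problem of complex classes in which generalized IW-contractions are universal
to algebras with pairwise proportional roots. These include all nilpotent algebras, and the problem is not settled for them.

Finally, Cramer's rule bounds the necessary exponents by $2^{O(\dim\g)}=2^{O(r^2)}$, whereas Theorem~\ref{ThExponents} gives the lower bound $2^{c_1r}$.
We do not know the exact order of growth.

\begin{thebibliography}{99}\itemsep=0ex
\footnotesize

\bibitem{AHPS}
Agarwal S., Hari A., Pandey A. and Shukla H., Approximate polynomial satisfiability and integral closure membership in the counting hierarchy, arXiv:2610.42138.

\bibitem{AGOS}
Andrews R., Garg A., Oliveira R. and Schost \'E., Some algebraic and geometric computations in CH via Chow forms, arXiv:2611.05289.

\bibitem{BSTW}
Balaji N., Shirmohammadi M., Tavenas S. and Worrell J., Approximate polynomial satisfiability is in the counting hierarchy, arXiv:2610.00644.

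\bibitem{Berkowitz}
Berkowitz S.J., On computing the determinant in small parallel time using a small number of processors, {\it Inform. Process. Lett.} {\bf 18} (1984), 147--150.

\bibitem{BILPS}
Bl\"aser M., Ikenmeyer C., Lysikov V., Pandey A. and Schreyer F.-O., Variety membership testing, algebraic natural proofs, and geometric complexity theory, arXiv:1911.02534.

\bibitem{BCR}
Bochnak J., Coste M. and Roy M.-F., {\it Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{Burde1999}
Burde D., Degenerations of nilpotent Lie algebras, {\it J. Lie Theory} {\bf 9} (1999), 193--202.

\bibitem{Burde2005}
Burde D., Degenerations of 7-dimensional nilpotent Lie algebras, {\it Comm. Algebra} {\bf 33} (2005), 1259--1277.

\bibitem{DM}
Doebner H.D. and Melsheimer O., On a class of generalized group contractions, {\it Nuovo Cimento A} {\bf 49} (1967), 306--311.

\bibitem{GO}
Grunewald F. and O'Halloran J., Varieties of nilpotent Lie algebras of dimension less than six, {\it J. Algebra} {\bf 112} (1988), 315--325.

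\bibitem{GSS}
Guo Z., Saxena N. and Sinhababu A., Algebraic dependencies and PSPACE algorithms in approximative complexity, arXiv:1801.09275.

\bibitem{Hegerfeldt}
Hegerfeldt G.C., Some properties of a class of generalized In\"on\"u--Wigner contractions, {\it Nuovo Cimento A} {\bf 51} (1967), 439--447.

\bibitem{IW}
In\"on\"u E. and Wigner E.P., On the contraction of groups and their representations, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 39} (1953), 510--524.

\bibitem{Jacobson}
Jacobson N., {\it Lie algebras}, Dover, New York, 1979.

\bibitem{Knapp}
Knapp A.W., {\it Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, Boston, 2002.

\bibitem{Kostant}
Kostant B., Root systems for Levi factors and Borel--de Siebenthal theory, in {\it Symmetry and spaces}, Progr. Math., vol.~278, Birkh\"auser, Boston, 2010, 129--152.

\bibitem{LeeVakil}
Lee S.H. and Vakil R., Mn\"ev--Sturmfels universality for schemes, in {\it A celebration of algebraic geometry}, Clay Math. Proc., vol.~18, Amer. Math. Soc., 2013, 457--468.

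\bibitem{LL}
Lehmkuhl T. and Lickteig T., On the order of approximation in approximative triadic decompositions of tensors, {\it Theoret. Comput. Sci.} {\bf 66} (1989), 1--14.

\bibitem{Mnev}
Mn\"ev N.E., The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in {\it Topology and geometry -- Rohlin Seminar}, Lecture Notes in Math., vol.~1346, Springer, Berlin, 1988, 527--543.

\bibitem{NP}
Nesterenko M. and Popovych R.O., Contractions of low-dimensional Lie algebras, {\it J. Math. Phys.} {\bf 47} (2006), 123515; arXiv:math-ph/0608018.

\bibitem{Peeters}
Peeters R., Orthogonal representations over finite fields and the chromatic number of graphs, {\it Combinatorica} {\bf 16} (1996), 417--431.

\bibitem{Popov}
Popov V.L., Two orbits: when is one in the closure of the other?, {\it Proc. Steklov Inst. Math.} {\bf 264} (2009), 146--158.

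\bibitem{Popovych2014}
Popovych D.R., Contractions with necessarily unbounded matrices, arXiv:1401.5456.

\bibitem{PP2009}
Popovych D.R. and Popovych R.O., Equivalence of diagonal contractions to generalized IW-contractions with integer exponents, {\it Linear Algebra Appl.} {\bf 431} (2009), 1096--1104; arXiv:0812.4667.

\bibitem{PP2010}
Popovych D.R. and Popovych R.O., Lowest dimensional example on non-universality of generalized In\"on\"u--Wigner contractions, {\it J. Algebra} {\bf 324} (2010), 2742--2756; arXiv:0812.1705.

\bibitem{Saletan}
Saletan E.J., Contraction of Lie groups, {\it J. Math. Phys.} {\bf 2} (1961), 1--21.

\bibitem{Segal}
Segal I.E., A class of operator algebras which are determined by groups, {\it Duke Math. J.} {\bf 18} (1951), 221--265.

\bibitem{Shitov}
Shitov Ya., How hard is the tensor rank?, arXiv:1611.01559.

\bibitem{WW}
Weimar-Woods E., Contractions, generalized In\"on\"u--Wigner contractions and deformations of finite-dimensional Lie algebras, {\it Rev. Math. Phys.} {\bf 12} (2000), 1505--1529.

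\end{thebibliography}

\end{document}
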